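\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pto}{\overset{p}{\to}}
\newcommand{\dr}{\delta_{\text{resid}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{When Does Residualization Preserve\\ the Equal Selection Benchmark?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sensitivity analyses for omitted variables read a parameter value of 1 as equal selection on observables and unobservables. Diegert, Masten, and Poirier (2026) test this reading by drawing the observed covariates at random. They show that Oster's delta can converge to any real number when the covariates are equicorrelated. We settle the question for arbitrary covariance matrices. Oster's delta converges to 1 for all diffuse, correlated treatment and outcome indices if and only if the controls are asymptotically exogenous. The same condition is necessary and sufficient for consistency of the Cinelli--Hazlett parameter, which corrects a claim in that paper. We also obtain sharp bounds on the limits of any parameter that uses the omitted variables only through their residuals. No continuous parameter of this kind is both consistent and monotonic in selection.
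\end{abstract}

\section{Introduction}

Since Altonji, Elder, and Taber (2005), economists have judged the threat from omitted variables by comparing them with the included controls. The most common implementation is due to Oster (2019). It allows the two groups of variables to be correlated by \emph{residualizing}: the omitted variables are replaced by their residuals from a regression on the controls. The resulting parameter $\dr$ is then compared with 1.

Diegert, Masten, and Poirier (2026a), henceforth DMP, give a way to ask whether 1 is the right comparison. They draw the controls at random from a large set of covariates, and call a parameter \emph{consistent} if it converges to 1 when half of the covariates are drawn. Their main result (Theorem 3 and Corollary 1) is that, with equicorrelated covariates, suitable coefficients make $\dr$ converge to any real number. They leave open whether other restrictions on the data generating process (dgp) can rescue $\dr$, and how the parameter $k_X$ of Cinelli and Hazlett (2020) behaves beyond equicorrelation.

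We find the exact restriction on the covariates that is needed. \textbf{Both parameters are consistent if and only if the controls are asymptotically exogenous}, which is the case in which residualization does nothing. This equivalence requires no assumption on the covariance matrix.

\subsubsection*{Implications for Applied Researchers}

A researcher who residualizes because the controls may be endogenous cannot defend the cutoff of 1 by appealing to a convenient correlation structure. Switching to $k_X$ does not restore the cutoff. DMP's Theorem 5 states that $k_X$ is consistent, but the limit derived there does not equal 1 under equal selection. The failure of $k_X$ is milder, since its limit is off by at most the condition number of the covariates. DMP's positive results for the parameters $r_X$ and $r_Y$ of Diegert, Masten, and Poirier (2026b), which do not residualize, are unaffected.

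\subsubsection*{Overview of the Results}

Section \ref{sec:setup} sets up the problem. Section \ref{sec:main} has three theorems. Theorem \ref{thm:rep} extends DMP's asymptotic formula for $\dr$ from equicorrelated covariates to two broad classes. Theorem \ref{thm:main}, the main result, is the equivalence above. It also shows that, without exogeneity, $\dr$ can be placed in any given interval with probability bounded away from zero. Theorem \ref{thm:any} raises that probability to one for covariates that are not nearly collinear, except when the dependence is carried by a few isolated covariates. An example shows that this exception cannot be removed.

Section \ref{sec:imposs} treats all residualized parameters at once. Theorem \ref{thm:sharp} gives their sharp set of limits under a bound on the condition number, and an impossibility result follows. Section \ref{sec:lower} applies the results to moving average, autoregressive, factor, and exchangeable covariates. Proofs are in the appendix.

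\subsubsection*{Related Literature}

The framework, the two axioms, and the insight that residualization treats observed and omitted variables asymmetrically are due to DMP. They build on the covariate sampling idea of Altonji, Elder, and Taber (2005). Masten and Poirier (2022, section 5.2) point out that the residualized parameter depends on the unknown covariance between the two groups.

Projections onto random sets of coordinates also arise in randomized linear algebra. The Cauchy--Schwarz bound in the proof of Theorem \ref{thm:sharp} is of a type used by Tu et al.\ (2017). Ridge-type formulas like the one in Theorem \ref{thm:rep} are known for determinantal sampling (Mutn\'y, Derezi\'nski, and Krause 2020) and for asymptotically free sketches (LeJeune et al.\ 2022). Here the sampling is uniform and the covariance matrix is nonrandom. Lemma \ref{lem:delete} is an elementary relative of the column selection theorems of Bourgain and Tzafriri (1987).

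\subsubsection*{Notation Remarks}

Random variables are centered. For them, $\ip{\cdot}{\cdot}$ is covariance and $\|\cdot\|$ is standard deviation. For vectors and matrices, $\|\cdot\|$ is the Euclidean or operator norm. The vector $u_S$ is $u$ with its entries outside $S$ set to zero. Submatrices such as $\Sigma_{ST}$, and their inverses, are padded with zeros when needed. We write $\iota$ for a vector of ones, $e_i$ for a coordinate vector, and $\preceq$ for the semidefinite order. The symbols $\E$, $\Prob$, $\var_S$, and $o_p$ refer to the draw of the controls. Dependence on the number of covariates $K$ is suppressed, and limits are as $K\to\infty$.

\section{Covariate Sampling and Residualized Ratios}\label{sec:setup}

Let $Y$ be an outcome, $X$ a treatment, and $W=(w_1,\dots,w_K)'$ the potential covariates. The linear projections are
\[
Y=\beta_{\text{long}}X+\gamma'W+Y^{\perp X,W},\qquad X=\pi'W+X^{\perp W}.
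\]
Call any $u'W$ an \emph{index}, and write $x=\pi'W$ and $g=\gamma'W$. For an index $h=u'W$, let $h_S=u_S'W$. Nothing below depends on the units of the covariates, so we take $\|w_i\|=1$. Put
\[
\Sigma=\var(W),\qquad \Omega=\Sigma^{-1},\qquad D=\diag(\Omega_{11},\dots,\Omega_{KK}),\qquad \rho_i=\|(\Sigma-I)e_i\|.
\]
Thus $\rho_i^2$ is the sum of the squared correlations of $w_i$ with the other covariates.

The covariates in $S\subset\{1,\dots,K\}$ are observed and form the vector $W_1$. Those in the complement $T$ are omitted and form $W_2$. We maintain three of DMP's assumptions throughout, under their labels.
\begin{description}
\item[A1.] $\var(Y,X,W)$ is finite and positive definite.
\item[B1.] $S$ is uniformly distributed over the subsets of size $d_1=K-d_2$.
\item[B2.] $d_2/d_1\to r\in(0,\infty)$.
\end{description}
Let $p=1/(1+r)$ and $q=1-p$. Any $(\Sigma,\pi,\gamma)$ with $\Sigma\succ0$ is compatible with A1, since we can add uncorrelated errors to the two equations.

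Let $P_S$ be the projection onto the span of $W_1$. Then $(I-P_S)g$ is the residualized omitted index, and DMP's parameters P2 and P6 are
\[
\dr(S)=\frac{\ip{x}{(I-P_S)g}}{\|(I-P_S)g\|^2}\bigg/\frac{\ip{x}{P_Sg}}{\|P_Sg\|^2},
\qquad
k_X(S)=\frac{\|(I-P_S)x\|^2}{\|P_Sx\|^2}.
\]
A ratio with a zero denominator may be given any value. A parameter $\theta(S)$ is \emph{consistent} if $|\theta(S)|\pto1$ when $r=1$. It is \emph{monotonic in selection} if $|\theta(S)|$ has a probability limit that is above, equal to, or below 1 according as $r$ is.

\section{When Is Oster's Parameter Consistent?}\label{sec:main}

\subsection*{High Level Assumptions}

Some condition on the coefficients is needed. If one covariate dominates an index, the parameters depend on whether that covariate is drawn. If $x$ and $g$ are uncorrelated, $\dr$ can be an indeterminate ratio even when $\Sigma=I$.

\begin{definition}
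A sequence of nonzero vectors $u$ is \emph{diffuse} if $\|u\|_\infty/\|u\|\to0$. A pair $(\pi,\gamma)$ is \emph{admissible} if both are diffuse and $|\operatorname{corr}(x,g)|$ is bounded away from zero.
\end{definition}

We also want our counterexamples to obey DMP's Assumptions B3--B5. Call $(\pi,\gamma)$ \emph{regular} if the following hold.
\begin{description}
\item[B3.] $\|x\|$ is bounded above and away from zero, $\var_S(\|x_S\|^2)+\var_S(\|x_T\|^2)\to0$, and $\|\pi\|^2/\|x\|^2$ is bounded.
\item[B4.] The same is true of $\gamma$ and $g$.
\item[B5.] $\sum_i\gamma_i^2\ip{x}{w_i}^2\to0$ and $\sum_i\gamma_i^2\ip{g}{w_i}^2\to0$.
\end{description}
DMP ask that the ratios in B3 and B4 converge, which bounded ratios do along a subsequence.

The next definition is an asymptotic form of Oster's condition that the omitted index be uncorrelated with the controls.

\begin{definition}
The controls are \emph{asymptotically exogenous} if, for every diffuse $\gamma$,
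\[
R^2_{g_T\sim W_1}=\|P_Sg_T\|^2/\|g_T\|^2\pto0 .
\]
\end{definition}

\subsection*{Results}

We begin with an asymptotic formula.

\begin{theorem}[Representation]\label{thm:rep}
Suppose $\Sigma\succeq aI$ for a fixed $a>0$, and that one of the following holds.
\begin{enumerate}
\item $\max_i\sum_j|\Omega_{ij}|$ is bounded. In this case let $N=\E[(\Omega_{TT})^{-1}]$.
\item $\max_i\|(\Omega-D)e_i\|\to0$. In this case let $N=r(r\Omega+D)^{-1}$.
\end{enumerate}
Then, for diffuse $\pi$ and $\gamma$,
\begin{equation}\label{eq:rep}
\ip{x}{(I-P_S)g}=\pi'N\gamma+o_p(\|\pi\|\|\gamma\|).
\end{equation}
If also $\|x\|$, $\|g\|$, and $\|\pi\|/\|\gamma\|$ are bounded and $|\pi'(\Sigma-N)\gamma|$ is bounded away from zero, then
\[
\dr(S)=\frac{\pi'N\gamma}{\gamma'N\gamma}\bigg/\frac{\pi'(\Sigma-N)\gamma}{\gamma'(\Sigma-N)\gamma}+o_p(1),
\qquad
k_X(S)=\frac{\pi'N\pi}{\pi'(\Sigma-N)\pi}+o_p(1).
\]
\end{theorem}

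No upper bound on $\Sigma$ is imposed, so factor models are allowed. One special case will be used often. If $\Sigma\succeq aI$ and $\max_i\rho_i\to0$, then $\|(\Omega-I)e_i\|\le\rho_i/a$. Case 2 then applies with $\|D-I\|\to0$, and for diffuse unit vectors $u$,
\begin{equation}\label{eq:weak}
\|(I-P_S)u'W\|^2=r\,u'\Sigma(rI+\Sigma)^{-1}u+o_p(1).
\end{equation}
In particular, if $u$ is an eigenvector with eigenvalue $\lambda$, the controls explain a share $\lambda/(\lambda+r)$ of the variance of $u'W$. This equals the nominal share $p$ only when $\lambda=1$.

The main result drops all conditions on $\Sigma$.

\begin{theorem}[Characterization]\label{thm:main}
Let $\Sigma$ be any sequence of positive definite correlation matrices.
\begin{enumerate}
\item If the controls are asymptotically exogenous, then $\dr(S)\pto1$ and $k_X(S)\pto r$ for every admissible pair.
\item Suppose they are not. For every nonempty open interval $J\subset\R$ there are a subsequence and an admissible pair along which
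\[
\liminf\Prob(\dr(S)\in J)>0 .
\]
There are also a subsequence and an admissible pair along which $k_X(S)$ does not converge in probability to $r$. If $\Sigma\succeq aI$ for a fixed $a>0$, both pairs can be chosen regular.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $r=1$. The following are equivalent: (i) $\dr$ is consistent for every admissible pair; (ii) $k_X$ is consistent for every admissible pair; (iii) the controls are asymptotically exogenous.
\end{corollary}

These statements concern a guarantee over coefficients, which the researcher does not know. Particular coefficients can still give the value 1, as $\pi=\gamma$ does for $\dr$. Away from collinearity, exogeneity has a simple form that does not involve $r$.

\begin{proposition}\label{prop:exog}
Suppose $\Sigma\succeq aI$ for a fixed $a>0$. The controls are asymptotically exogenous if and only if $\|(\Sigma-I)u\|\to0$ for every diffuse sequence of unit vectors $u$. In that case both members of every regular pair are diffuse.
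\end{proposition}

So when $\Sigma\succeq aI$, Corollary \ref{cor:iff} also holds with ``every admissible pair'' replaced by ``every regular pair with $|\ip{x}{g}|$ bounded away from zero, along every subsequence.'' That is the class for which DMP analyze the unresidualized version of $\delta$. Moreover, whenever $\dr$ is consistent on this class it converges to 1 for every $r$. It then says nothing about the amount of selection.

We next extend DMP's ``any real number'' conclusion.

\begin{theorem}[Every limit occurs]\label{thm:any}
Suppose $\Sigma\succeq aI$ for a fixed $a>0$, and that one of the following holds.
\begin{enumerate}
\item[(a)] $\|\Sigma\|\to\infty$.
\item[(b)] $\|\Sigma\|$ is bounded and $\#\{i:\rho_i\ge\eta\}\to\infty$ for some $\eta>0$.
\item[(c)] $\|\Sigma\|$ is bounded, $\max_i\rho_i\to0$, and $\liminf\|\Sigma-I\|>0$.
\end{enumerate}
Then for every $C\in\R$ there is an admissible, regular pair with $\dr(S)\pto C$.
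\end{theorem}

If $\Sigma\succeq aI$ and $\|\Sigma-I\|\to0$, the controls are asymptotically exogenous. If $\|\Sigma-I\|$ does not vanish, one of (a)--(c) holds along a subsequence, with one exception. The exception has \emph{isolated hubs}: $\max_i\rho_i$ does not vanish, but for each $\eta>0$ only boundedly many $\rho_i$ exceed $\eta$. One might hope that every real limit occurs whenever exogeneity fails. This is false.

\begin{example}[One hub]\label{ex:hub}
Let $u=(0,1,\dots,1)'/\sqrt{K-1}$ and $\Sigma=I+\frac12(e_1u'+ue_1')$. The eigenvalues lie in $[\frac12,\frac32]$ and $\|(\Sigma-I)u\|=\frac12$, so exogeneity fails. Take an admissible pair with $\|x\|=\|g\|=1$. Deleting $w_1$ changes both indices by $o(1)$, and the other covariates are orthonormal. Hence $\dr(S)\pto1$ conditional on $1\in T$, an event whose probability tends to $q$. So 1 is the only possible probability limit, and in Theorem \ref{thm:main}.2 the probability cannot in general be made to approach one.
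\end{example}

The eigenvalue bound in the last sentence of Theorem \ref{thm:main} cannot be dropped either.

\begin{example}[Near collinearity]
Let all correlations equal $-1/K$. Then $\|\iota'W\|=1$ while $\|\iota_T'W\|\to\infty$, so $R^2_{\iota_T'W\sim W_1}\to1$ and exogeneity fails. Here $(\Omega_{TT})^{-1}=(1+1/K)(I-\iota\iota'/(d_2+1))$. For an admissible, regular pair, Lemma \ref{lem:basic}(a) below gives $\ip{x}{(I-P_S)g}=q\ip{x}{g}+o_p(1)$, and likewise with $g$ in place of $x$. So $\dr(S)\pto1$ for all such pairs.
\end{example}

\section{Can Any Residualized Parameter Be Consistent?}\label{sec:imposs}

Consider the $2\times2$ matrices
\[
V_0=\var(Y,X),\qquad V_1(S)=\var\big((Y,X)^{\perp W_1}\big),\qquad V_2=\var\big((Y,X)^{\perp W}\big).
\]
Call $\theta$ \emph{residualized} if $\theta(S)=\Theta(V_0,V_1(S),V_2)$ for a fixed function $\Theta$. The matrix $V_2$ determines $\beta_{\text{long}}$. The differences $V_0-V_1$ and $V_1-V_2$ are the variances of the parts of $(Y,X)$ explained by $W_1$ and by the residualized $W_2$. Hence five of the eleven parameters that DMP list are residualized: $\dr$, $k_X$, $k_Y$, $k_{Y,\text{alt},2}$, and the parameter of Krauth (2016).

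Let $\mathcal V$ be the set of triples with $V_0\succ V_1\succ V_2\succ0$. Let $\kappa(\Sigma)$ be the infimum, over rescalings of the covariates, of the condition number of their variance matrix.

\begin{theorem}[Sharp bounds]\label{thm:sharp}
Fix $\kappa\in[1,\infty)$ and $(V_0,V_1,V_2)\in\mathcal V$. This triple is the probability limit of the three matrices above, for some sequence of dgps with $\limsup\kappa(\Sigma)\le\kappa$, if and only if
\begin{equation}\label{eq:sharp}
\frac r\kappa\,(V_0-V_1)\preceq V_1-V_2\preceq r\kappa\,(V_0-V_1).
\end{equation}
When \eqref{eq:sharp} holds, the coefficients can be chosen diffuse and regular.
\end{theorem}

\begin{corollary}[Impossibility]\label{cor:imposs}
\leavevmode
\begin{enumerate}
\item If a residualized parameter is consistent for all regular dgps, then $|\Theta|=1$ at every point of $\mathcal V$ where $\Theta$ is continuous. If there is at least one continuity point, the parameter is not monotonic in selection on that class.
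\item Over dgps with $\limsup\kappa(\Sigma)\le\kappa$, the set of probability limits of $k_X$ is exactly $[r/\kappa,\,r\kappa]$. For $\dr$ it is all of $\R$ whenever $\kappa>1$.
\end{enumerate}
\end{corollary}

None of the five parameters has $|\Theta|\equiv1$, so none is consistent. For $\dr$ this follows from part 2. The other four tend to zero as $V_1$ approaches $V_2$, at generic $(V_0,V_2)$.

For $k_X$ this contradicts the last sentence of DMP's Theorem 5, so we give a direct check. Let all correlations equal $\varrho$ and let $\pi$ be proportional to $\iota$. By symmetry $P_Sx$ is a multiple of $x_S$, and for every $S$,
\[
k_X(S)=\frac{d_2}{d_1}\cdot\frac{1-\varrho}{1+(K-1)\varrho}.
\]
The choice $\varrho=\alpha/K$ and $\pi=\gamma=\iota/\sqrt K$ satisfies the assumptions of that theorem and gives $k_X\to r/(1+\alpha)$. The limit formula that DMP display is correct and agrees with this. At $r=1$, however, its denominator exceeds its numerator by $2\alpha(1+\alpha)$.

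\section{Lower Level Conditions}\label{sec:lower}

We now check our conditions for the four covariance structures that DMP consider. In each, the smallest eigenvalue is bounded away from zero.

\paragraph{Moving average and autoregressive covariates.} Take MA(1) covariates with $0<|\varrho|<1/2$, or AR(1) covariates with $0<|\varrho|<1$, where $\varrho$ is the correlation between neighbors. Then $\|\Sigma\|$ is bounded and every $\rho_i\ge|\varrho|$, so Theorem \ref{thm:any}(b) applies. The row sums of $|\Omega_{ij}|$ are bounded, by a Neumann series in the first case and because $\Omega$ is tridiagonal in the second. So Theorem \ref{thm:rep}.1 applies.

\paragraph{Factor models.} In the original units let $\var(W)=\Lambda\Lambda'+\sigma^2I$, with $\sigma^2>0$, a fixed number of factors, bounded loadings, and $\lambda_{\min}(\Lambda'\Lambda)\to\infty$. Theorem \ref{thm:any}(a) applies. We have $\var(W)^{-1}=\sigma^{-2}(I-H)$ with $H=\Lambda(\sigma^2I+\Lambda'\Lambda)^{-1}\Lambda'$, and $\|He_i\|^2\le H_{ii}\to0$ uniformly in $i$. So Theorem \ref{thm:rep}.2 applies. In the same units,
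\[
N=q\sigma^2(I+r\Pi_\Lambda)+o(1),
\]
where $\Pi_\Lambda$ projects onto the columns of $\Lambda$. Setting $\Pi_\Lambda=\iota\iota'/K$ recovers DMP's Theorem 3.

\paragraph{Shrinking equicorrelation.} Let all correlations be $\alpha/K$ with $\alpha>-1$ and $\alpha\ne0$. Then $\max_i\rho_i\to0$ and $\|\Sigma-I\|\to|\alpha|$. Theorem \ref{thm:any}(c) and equation \eqref{eq:weak} apply.

\medskip
In all four families, therefore, $\dr$ can converge to any real number and $k_X$ is inconsistent for some regular coefficients.

\section{Conclusion}

The failure that DMP found under equicorrelation occurs for every covariance structure with endogenous controls, and it is shared by the other residualized parameters in use. A continuous parameter that satisfies both axioms must use information beyond $(V_0,V_1,V_2)$, as $r_X$ and $r_Y$ do. We have not determined the full set of probability limits of $\dr$ in the presence of isolated hubs, and we have not studied non-uniform designs or asymptotic distributions.

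\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Altonji, J., T. Elder, and C. Taber (2005): ``Selection on Observed and Unobserved Variables: Assessing the Effectiveness of Catholic Schools,'' \emph{Journal of Political Economy}, 113, 151--184.

Bourgain, J., and L. Tzafriri (1987): ``Invertibility of `Large' Submatrices with Applications to the Geometry of Banach Spaces and Harmonic Analysis,'' \emph{Israel Journal of Mathematics}, 57, 137--224.

Cinelli, C., and C. Hazlett (2020): ``Making Sense of Sensitivity: Extending Omitted Variable Bias,'' \emph{Journal of the Royal Statistical Society, Series B}, 82, 39--67.

Diaconis, P., and M. Shahshahani (1987): ``Time to Reach Stationarity in the Bernoulli--Laplace Diffusion Model,'' \emph{SIAM Journal on Mathematical Analysis}, 18, 208--218.

Diegert, P., M. Masten, and A. Poirier (2026a): ``An Axiomatic Approach to Comparing Sensitivity Parameters,'' arXiv:2504.21106, version of February 4, 2026.

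Diegert, P., M. Masten, and A. Poirier (2026b): ``Assessing Omitted Variable Bias when the Controls are Endogenous,'' arXiv:2206.02303.

Krauth, B. (2016): ``Bounding a Linear Causal Effect Using Relative Correlation Restrictions,'' \emph{Journal of Econometric Methods}, 5, 117--141.

LeJeune, D., P. Patil, H. Javadi, R. Baraniuk, and R. Tibshirani (2022): ``Asymptotics of the Sketched Pseudoinverse,'' arXiv:2211.03751.

Masten, M., and A. Poirier (2022): ``The Effect of Omitted Variables on the Sign of Regression Coefficients,'' arXiv:2208.00552.

Mutn\'y, M., M. Derezi\'nski, and A. Krause (2020): ``Convergence Analysis of Block Coordinate Algorithms with Determinantal Sampling,'' arXiv:1910.11561.

Oster, E. (2019): ``Unobservable Selection and Coefficient Stability: Theory and Evidence,'' \emph{Journal of Business \& Economic Statistics}, 37, 187--204.

Tu, S., S. Venkataraman, A. Wilson, A. Gittens, M. Jordan, and B. Recht (2017): ``Breaking Locality Accelerates Block Gauss--Seidel,'' arXiv:1701.03863.
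\par}

\appendix
\section{Preliminary Lemmas}

Let $p_K=d_1/K$. Let $\D$ be the vector space of sequences $u$ with $\|u\|$ bounded and $\|u\|_\infty\to0$. Define
\[
\lambda_-=\inf\{\liminf u'\Sigma u:\ u\text{ a diffuse sequence of unit vectors}\}.
\]
Averaging over vectors with entries $\pm K^{-1/2}$ shows that $\lambda_-\le1$. A diffuse subsequence extends to a diffuse sequence by filling in multiples of $\iota$. So hypotheses about all diffuse sequences pass to subsequences.

\begin{lemma}\label{lem:basic}
Let $h=u'W$. The following hold, and (a)--(c) also hold with the roles of $S$ and $T$ exchanged.
\begin{enumerate}
\item[(a)] $\E\|\sum_{i\in S}y_i-p_K\sum_iy_i\|^2\le\sum_i\|y_i\|^2$ for fixed elements $y_i$ of an inner product space.
\item[(b)] $\var_Sf(S)\le2\,\E\sum_{i\in S}(f(S)-f(S\setminus i))^2$ for every set function $f$.
\item[(c)] $\E\|h_S\|^2=\frac{d_1(d_1-1)}{K(K-1)}\|h\|^2+\frac{d_1d_2}{K(K-1)}\sum_iu_i^2\|w_i\|^2$, for any scaling of the covariates.
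\item[(d)] $\E\|(I-P_S)h\|^2\le\|u\|^2/p_K^2$.
\item[(e)] If $P_Sh=\beta'W$ and $i\in S$, then $\ip{w_i}{(I-P_{S\setminus i})h}^2\le\|P_Sh\|^2-\|P_{S\setminus i}h\|^2\le\beta_i^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion indicators have variance matrix $\frac{d_1d_2}{K(K-1)}(I-\iota\iota'/K)$, which gives (a) and (c).

For (b), form $S'$ by swapping a uniform element of $S$ with a uniform element of $T$. This Markov chain has spectral gap $K/(d_1d_2)$ (Diaconis and Shahshahani 1987), so $\var_Sf(S)\le\frac{d_1d_2}{2K}\E(f(S)-f(S'))^2$. Since $(S,S')$ is exchangeable, the last expectation is at most
\[
4\,\E(f(S)-f(S\cap S'))^2=\frac4{d_1}\,\E\sum_{i\in S}(f(S)-f(S\setminus i))^2 .
\]

For (d), note that $p_K(I-P_S)h=(I-P_S)(p_Kh-h_S)$ and use (a). For (e), let $\nu=\|(I-P_{S\setminus i})w_i\|^2\le1$. The middle term equals both $\nu\beta_i^2$ and the left term divided by $\nu$.
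\end{proof}

\begin{lemma}[Regularity]\label{lem:reg}
Suppose either (i) $\|\Sigma\|$ is bounded and $\pi,\gamma\in\D$, or (ii) $\|\pi\|+\|\gamma\|\to0$ and $\|x\|,\|g\|$ are bounded. Then the design variances in B3 and B4 vanish and B5 holds. So the pair is regular if $\|x\|$ and $\|g\|$ are bounded away from zero.
\end{lemma}

\begin{proof}
Removing $i$ from $S$ lowers $\|x_S\|^2$ by $2\pi_i\ip{w_i}{x_S}-\pi_i^2$. By Lemma \ref{lem:basic}(b),
\[
\var_S(\|x_S\|^2)\le16\,\E\sum_i\pi_i^2\ip{w_i}{x_S}^2+4\sum_i\pi_i^4 .
\]
The last sum vanishes. Under (i), the first sum is at most $\|\pi\|_\infty^2\|\Sigma\|^2\|\pi\|^2$. Under (ii), its mean is at most $\|\pi\|^2\,\E\|x_S\|^2\le\|\pi\|^2(\|x\|^2+\|\pi\|^2)$. Both bounds vanish. The same argument covers $T$ and $\gamma$, and the same two bounds give B5.
\end{proof}

\begin{lemma}[Deleting a bounded set]\label{lem:delete}
Let $Q$ be a sequence of symmetric matrices with $Q\succeq-bI$ for a fixed $b>0$. Suppose $\liminf u'Qu\ge0$ for every diffuse sequence of unit vectors. Then for each $\epsilon>0$ there are sets $B$ of bounded size such that $Q_{B^cB^c}\succeq-\epsilon I$ for all large $K$.
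\end{lemma}

\begin{proof}
Suppose not. Then there are $K_1<K_2<\cdots$ such that, at $K=K_n$, for every set of at most $n^3$ coordinates some unit vector $v$ vanishing on that set has $v'Qv<-\epsilon$. Choose such vectors $v_1,\dots,v_n$ in turn, each vanishing wherever an earlier one exceeds $1/n$ in absolute value. This excludes at most $n^3$ coordinates.

For any signs, $v=n^{-1/2}\sum_k\pm v_k$ has $\|v\|_\infty\le2/\sqrt n$. Averaging over signs shows that some choice gives $v'Qv+\frac\epsilon2\|v\|^2<-\frac\epsilon2$. Then $\|v\|^2>\epsilon/(2b)$, so $v$ is diffuse, and $v'Qv/\|v\|^2<-\epsilon/2$. This is a contradiction.
\end{proof}

\begin{lemma}[A reference index]\label{lem:ref}
Suppose $\lambda_->0$, and let $h$ be a sequence of indices with $\|h\|=1$. There is $z\in\D$ with $\liminf\|z\|>0$ such that $Z=z'W$ satisfies
\[
\|Z\|\to1,\qquad \ip Zh\to0,\qquad \|P_SZ\|^2\pto p,\qquad \ip Z{P_Sh}\pto0 .
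\]
\end{lemma}

\begin{proof}
Let $a=\lambda_-/2$. Apply Lemma \ref{lem:delete} to $\Sigma-\lambda_-I$. By interlacing, only boundedly many eigenvalues of $\Sigma$ lie below $a$. Let $(\mu_j,v_j)_{j\le n}$ be the remaining orthonormal eigenpairs, so $n=K-O(1)$. With independent uniform signs $\varepsilon_j$, put $z=K^{-1/2}\sum_{j\le n}\varepsilon_j\mu_j^{-1/2}v_j$.

Then $\|Z\|^2=n/K$. Since $\sum_j\mu_j\le K$, we have $(n/K)^2\le\|z\|^2\le1/a$. Each $z_i$ has variance at most $1/(aK)$ over the signs, so $\sum_iz_i^4$ has mean at most $3/(a^2K)$.

The variables $\mu_j^{-1/2}v_j'W$ are orthonormal and $P_S$ has rank $d_1$. So for fixed $S$, over the signs, $\|P_SZ\|^2$ has mean $(d_1-O(1))/K$ and variance at most $2/K$. Also $\ip Zy^2$ has mean at most $1/K$ whenever $\|y\|\le1$. Therefore
\[
\sum_iz_i^4+\ip Zh^2+\E\big[(\|P_SZ\|^2-p)^2+\ip Z{P_Sh}^2\big]
\]
has vanishing mean over the signs. Choose signs for which it is at most its mean.
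\end{proof}

\begin{lemma}[A diverging eigenvalue]\label{lem:large}
Suppose $\lambda=\|\Sigma\|\to\infty$. Let $u$ be a unit eigenvector for $\lambda$, and let $h=u'W/\sqrt\lambda$. Then $u$ is diffuse, $\|P_Sh\|\pto1$, and $R^2_{h_T\sim W_1}\pto1$. If also $\lambda_->0$, then for every $C\in\R$ some admissible, regular pair has $\dr(S)\pto C$.
\end{lemma}

\begin{proof}
We have $\lambda|u_i|=|\ip{w_i}{u'W}|\le\sqrt\lambda$, so $u$ is diffuse. By Lemma \ref{lem:basic}(a), $\|h_S-p_Kh\|=O_p(\lambda^{-1/2})$. Hence $\|(I-P_S)h\|=\|(I-P_S)h_T\|=O_p(\lambda^{-1/2})$ while $\|h_T\|\pto q$. This proves the first claims.

Take $Z$ from Lemma \ref{lem:ref}, and set $g=h+\lambda^{-1/4}Z$ and $x=h+C\lambda^{-1/4}Z$. Both coefficient vectors are diffuse with vanishing norm, and both indices are $h+o(1)$. So the pair is admissible, and it is regular by Lemma \ref{lem:reg}(ii). Both $P_Sx$ and $P_Sg$ are $h+o_p(1)$, so the denominator of $\dr$ tends to 1. Finally,
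\[
\lambda^{1/4}(I-P_S)g=(I-P_S)Z+o_p(1),\qquad \lambda^{1/4}(I-P_S)x=C(I-P_S)Z+o_p(1),
\]
and $\|(I-P_S)Z\|^2\pto q$. So the numerator tends to $C$.
\end{proof}

\begin{lemma}[Two indices]\label{lem:two}
Suppose $\|\Sigma\|$ is bounded and $\lambda_->0$. Let $h$ have diffuse coefficients and $\|h\|=1$. Let $m\in[0,1]$ be a nonrandom sequence with $\liminf|m-p|>0$, and fix $C\in\R$. There is an admissible, regular pair such that, for each $\epsilon>0$, some $\eta>0$ gives
\[
\Prob\big(\,|\|P_Sh\|^2-m|<\eta,\ |\dr(S)-C|>\epsilon\,\big)\to0 .
\]
\end{lemma}

\begin{proof}
For $s\in\{1,2\}$ put $A_s=1-m+s^2q$ and $B_s=m+s^2p$. Then
\[
(B_1+CA_1)A_2-(B_2+CA_2)A_1=3(m-p).
\]
So for each $K$ we can choose $s$ to keep $|B_s+CA_s|$ bounded away from zero. Solve
\[
c_1m+c_2sp=B_s,\qquad c_1(1-m)+c_2sq=CA_s .
\]
The determinant is $s(m-p)$, so $c_1$ and $c_2$ are bounded. Take $Z$ from Lemma \ref{lem:ref}, and set $g=h+sZ$ and $x=c_1h+c_2Z$. Up to errors of order $O(|\|P_Sh\|^2-m|)+o_p(1)$,
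\[
\|P_Sg\|^2=\ip x{P_Sg}=B_s,\qquad \|(I-P_S)g\|^2=A_s,\qquad \ip x{(I-P_S)g}=CA_s .
\]
Since $A_s\ge q$ and $B_s\ge p$, the probability claim follows.

The coefficients of $h$ lie in $\D$ because $\lambda_->0$. Hence $\pi,\gamma\in\D$. Also $\ip xg=B_s+CA_s+o(1)$ is bounded away from zero, and therefore so are $\|x\|$, $\|g\|$, $\|\pi\|$, and $\|\gamma\|$. The pair is admissible, and it is regular by Lemma \ref{lem:reg}(i).
\end{proof}

\section{Proofs for Section \ref{sec:main}}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Let $u\in\D$, $h=u'W$, and $y=(\Omega_{TT})^{-1}u_T$. The matrix $(\Omega_{TT})^{-1}$ is the variance of the residualized $W_2$. So
\[
R:=\|(I-P_S)h\|^2=u_T'y,\qquad y_i=\ip{w_i}{(I-P_S)h}\quad(i\in T).
\]
By polarization, \eqref{eq:rep} follows once we show that $R=u'Nu+o_p(1)$.

We first bound $y$. Let $S^+$ be a uniform set of size $d_1+1$, and write $P_{S^+}h=\beta'W$. Both parts of Lemma \ref{lem:basic}(e) give
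\[
\E\|y\|^2\le\E\sum_{i\in T}\big(\|P_{S\cup i}h\|^2-\|P_Sh\|^2\big)
=\frac{d_2}{d_1+1}\,\E\sum_{i\in S^+}\big(\|P_{S^+}h\|^2-\|P_{S^+\setminus i}h\|^2\big)
\le\frac{d_2}{d_1+1}\,\E\|\beta\|^2 .
\]
Also $a\|u-\beta\|^2\le\|(I-P_{S^+})h\|^2$, whose mean is bounded by Lemma \ref{lem:basic}(d). Thus $\E\|y\|^2\le c$ for a constant $c$.

\emph{Case 1.} Let $G=I-a\Omega_{TT}$, so $0\preceq G\preceq I$. For each $n\ge1$,
\[
R=a\sum_{k<n}u_T'G^ku_T+y'\Omega_{TT}G^ny .
\]
The last term lies in $[0,\|y\|^2/(an)]$, since $t(1-at)^n\le1/(an)$ on $[0,1/a]$. The sum is a fixed linear combination of the functions $f_k(T)=u_T'(\Omega_{TT})^ku_T$ with $k<n$.

Let $\bar\Omega$ and $\bar u$ be the entrywise absolute values of $\Omega$ and $u$, and let $L$ bound the row sums of $\bar\Omega$. Removing $i$ from $T$ changes $f_k$ by at most $\sum_{l=0}^k(\bar\Omega^l\bar u)_i(\bar\Omega^{k-l}\bar u)_i$. The symmetric matrix $\bar\Omega$ has norm at most $L$ on both $\ell_2$ and $\ell_\infty$. So Lemma \ref{lem:basic}(b) gives
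\[
\var_Sf_k\le2\big((k+1)L^k\|u\|\|u\|_\infty\big)^2\to0 .
\]
Hence $\limsup\E|R-\E R|\le2c/(an)$ for every $n$. Finally $\E R=u'Nu$.

\emph{Case 2.} Let $v=(q\Omega+pD)^{-1}u$, so that $Nu=qv$ and $u=Dv+q(\Omega-D)v$. Since $D\succeq I$, we have $\|v\|\le\|u\|/p$. By Lemma \ref{lem:basic}(a),
\[
\E\|(\Omega-D)(v_T-(1-p_K)v)\|^2\le\|v\|^2\max_i\|(\Omega-D)e_i\|^2\to0 .
\]
Therefore $\|\Omega_{TT}v_T-u_T\|\pto0$. As $\|y\|=O_p(1)$,
\[
R=u_T'y=v_T'\Omega_{TT}y+o_p(1)=v_T'u_T+o_p(1)=q\,v'u+o_p(1).
\]
The last step uses Lemma \ref{lem:basic}(a) and $\sum_iu_i^2v_i^2\to0$.

For the two ratios, note that $\|\pi\|$ and $\|\gamma\|$ are bounded because $\Sigma\succeq aI$. We have $\|(I-P_S)g\|^2\ge a\|\gamma_T\|^2=(aq+o_p(1))\|\gamma\|^2$. Also $|\ip x{P_Sg}|$ is bounded away from zero with probability tending to one, and so are $\|P_Sx\|$ and $\|P_Sg\|$ by Cauchy--Schwarz. Substituting \eqref{eq:rep} into the definitions completes the proof.
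\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call $\Sigma$ \emph{neutral} if $\|P_Sh\|^2/\|h\|^2\pto p$ for every index $h$ with diffuse coefficients. Equivalently, $k_X(S)\pto r$ for every diffuse $\pi$. We show that neutrality is equivalent to exogeneity, that it implies the conclusion of part 1, and that its failure implies the conclusion of part 2.

\medskip\noindent\textbf{Step 1: Degenerate spectra.}
Suppose $\lambda_-=0$. A diagonal argument gives a subsequence and diffuse unit vectors $u$ with $\sigma=u'\Sigma u\to0$. Pick $C\in J\setminus\{0\}$, and set
\[
\gamma=e_1+\sigma^{-1/4}u,\qquad \pi=e_1+C\sigma^{-1/4}u .
\]
Both vectors are diffuse and both indices are $w_1+o(1)$, so the pair is admissible. The event $\{1\in S,\ u_T\ne0\}$ has probability tending to $p$. On it, $(I-P_S)x=C(I-P_S)g\ne0$, while $P_Sx$ and $P_Sg$ are $w_1+o(1)$. So $\dr\to C$ and $k_X\to0$ on this event. Thus $\Sigma$ is not neutral, and the conclusions of part 2 hold. This case cannot occur when $\Sigma\succeq aI$.

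Suppose $\|\Sigma\|$ is unbounded. Lemma \ref{lem:large}, applied along a subsequence, shows that both neutrality and exogeneity fail. If $\lambda_->0$, it also gives the conclusions of part 2 with regular pairs: take $C\in J$, and for $k_X$ take $x=g=h$.

\medskip\noindent\textbf{Step 2: Exogeneity implies neutrality.}
By Step 1, exogeneity and neutrality each imply $\|\Sigma\|\le b$ for a constant $b$. Given such a bound, let $u$ be a diffuse unit vector, $h=u'W$, and $\sigma=\|h\|^2$. Lemmas \ref{lem:basic}(c) and \ref{lem:reg} give
\[
\|h_S\|^2=p^2\sigma+pq+o_p(1),\qquad \|h_T\|^2=q^2\sigma+pq+o_p(1).
\]
Hence $\ip{h_S}{h_T}=pq(\sigma-1)+o_p(1)$. Since $P_Sh=h_S+P_Sh_T$,
\begin{equation}\label{eq:key}
\|P_Sh\|^2-p\sigma=pq(\sigma-1)+\|P_Sh_T\|^2+o_p(1).
\end{equation}
Under exogeneity $\|P_Sh_T\|\pto0$. Then $\ip{h_S}{h_T}=\ip{h_S}{P_Sh_T}\pto0$, so $\sigma\to1$, and \eqref{eq:key} gives neutrality.

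\medskip\noindent\textbf{Step 3: Neutrality implies exogeneity.}
Suppose $\Sigma$ is neutral. By Step 1, $\|\Sigma\|\le b$ and $\lambda_->0$. By \eqref{eq:key}, $\limsup u'\Sigma u\le1$ for every diffuse unit sequence. It suffices to show that $u'\Sigma u\to1$, since \eqref{eq:key} then gives $\|P_Sh_T\|\pto0$ while $\|h_T\|^2\pto q$.

Suppose instead that $u'\Sigma u\le1-\eta$ along a subsequence, with $\eta>0$. Apply Lemma \ref{lem:delete} to $\Sigma-\lambda_-I$ and to $I-\Sigma$, and take the union of the two sets. For each fixed $\epsilon>0$ we obtain sets $B$ of bounded size such that $A=\Sigma_{B^cB^c}$ satisfies
\[
\tfrac12\lambda_-I\preceq A\preceq(1+\epsilon)I .
\]
For sets of bounded size, $\Prob(S\cap B=\emptyset)$ is bounded away from zero. We may therefore let $\epsilon\to0$ so slowly that three things hold: $|B|=o(K)$; $\|u_B\|\to0$; and $\|P_Sh\|^2-p\|h\|^2\pto0$ \emph{conditional on} $S\cap B=\emptyset$.

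Given this event, $S$ is a uniform subset of $B^c$, and B2 holds for $B^c$ with the same $r$. The matrix $M=(1+\epsilon)I-A$ satisfies $0\preceq M\preceq(1+\epsilon)I$ and has diagonal entries $\epsilon$. So $\|Me_i\|^2\le\epsilon(1+\epsilon)$, and the off-diagonal row norms of $A$ vanish uniformly. Thus \eqref{eq:weak} applies to $A$ and $v=u_{B^c}$. As $\|h-v'W\|\to0$, conditionally on the event,
\[
\|(I-P_S)h\|^2=r\,v'A(rI+A)^{-1}v+o_p(1)
\quad\text{and}\quad
\|(I-P_S)h\|^2=q\,v'Av+o_p(1).
\]
Hence $v'\psi(A)v\to0$, where
\[
\psi(t)=\frac{rt}{r+t}-qt=\frac{q\,t(1-t)}{r+t}.
\]
On $[\lambda_-/2,1+\epsilon]$ we have $\psi(t)\ge c(1-t)-\epsilon$, with $c=q\lambda_-/(2r+\lambda_-)>0$. So $v'\psi(A)v\ge c\eta-o(1)$, a contradiction.

\medskip\noindent\textbf{Step 4: Part 1.}
Suppose $\Sigma$ is neutral. For every $v\in\D$ we have $\|P_Sv'W\|^2=p\|v'W\|^2+o_p(1)$. Indeed, every subsequence has a further one along which $v$ either is diffuse or has vanishing norm. Scale an admissible pair so that $\|\pi\|=\|\gamma\|=1$. Polarization gives $\ip x{P_Sg}=p\ip xg+o_p(1)$. Since $\lambda_->0$, the quantities $\|x\|$, $\|g\|$, and $|\ip xg|$ are bounded away from zero. So the numerator and denominator of $\dr$ are both $\ip xg/\|g\|^2+o_p(1)$, and $\dr(S)\pto1$. Also $k_X(S)\pto q/p=r$.

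\medskip\noindent\textbf{Step 5: Part 2.}
Suppose exogeneity fails, so $\Sigma$ is not neutral. By Step 1 we may assume that $\|\Sigma\|$ is bounded and $\lambda_->0$. There is an index $h$ with diffuse coefficients and $\|h\|=1$ such that, along a subsequence, $\|P_Sh\|^2$ converges in distribution to a law other than the point mass at $p$. The pair $x=g=h$ is admissible and regular, and it proves the claim about $k_X$.

Let $m\ne p$ be in the support of the limit law. For every $\eta>0$, $\liminf\Prob(|\|P_Sh\|^2-m|<\eta)>0$. Lemma \ref{lem:two} with any $C\in J$ proves the claim about $\dr$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Apply Theorem \ref{thm:main} with $J=(2,3)$, and set $\pi=\gamma=\iota$ off the subsequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exog}]
By Lemma \ref{lem:large}, either condition implies $\|\Sigma\|\le b$ for a constant $b$. For a diffuse unit vector $u$ and $h=u'W$,
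\[
b^{-1}\|\Sigma_{ST}u_T\|^2\le\|P_Sh_T\|^2\le a^{-1}\|\Sigma_{ST}u_T\|^2 .
\]
Under exogeneity, bounded convergence gives $\E\|\Sigma_{ST}u_T\|^2\to0$. Applying Jensen's inequality to the $i$th coordinate, conditional on $i\in S$, gives
\[
\E\|\Sigma_{ST}u_T\|^2\ge p_K\Big(\frac{d_2}{K-1}\Big)^2\|(\Sigma-I)u\|^2 .
\]
So $\|(\Sigma-I)u\|\to0$. Conversely, this condition extends to all of $\D$, which contains $u_T$ for every sequence of sets $T$. Hence $\max_T\|\Sigma_{ST}u_T\|\le\max_T\|(\Sigma-I)u_T\|\to0$. Since $\|h_T\|^2\ge a\|u_T\|^2\pto aq$, exogeneity follows.

Now assume exogeneity and B3. Then $\|\pi\|$ is bounded above and away from zero. Suppose that, after relabeling, $|\pi_1|\ge c>0$ along a subsequence. Fix $\epsilon>0$. There is $\tau\in(0,c)$ such that, for large $K$, $\|(\Sigma-I)v\|\le\epsilon$ whenever $\|v\|\le\|\pi\|$ and $\|v\|_\infty\le\tau$. Otherwise a diagonal sequence in $\D$ would violate the condition just proved. The set $B=\{i:|\pi_i|>\tau\}$ has bounded size, and
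\[
\big|\,\|x_S\|^2-\|x_{S\cap B}\|^2-\|\pi_{S\setminus B}\|^2\,\big|\le3\epsilon\|\pi\| .
\]
So the conditional means of $\|x_S\|^2$ given $S\cap B=\{1\}$ and given $S\cap B=\emptyset$ differ by at least $c^2-6\epsilon\|\pi\|-o(1)$. Both events have probability bounded away from zero. For small $\epsilon$ this contradicts $\var_S(\|x_S\|^2)\to0$. Thus $\pi$ is diffuse, and the same argument applies to $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Case (a) is Lemma \ref{lem:large}. In the other cases let $\|\Sigma\|\le b$. By Lemma \ref{lem:two}, it suffices to find a unit variance index $h$ with diffuse coefficients such that $\|P_Sh\|^2-m\pto0$, for a nonrandom $m$ with $\liminf|m-p|>0$.

\emph{Case (b).} Let $H=\{i:\rho_i\ge\eta\}$, $n=|H|$, and $F(S)=n^{-1}\sum_{j\in H}\|P_Sw_j\|^2$. Consider $h_0=n^{-1/2}\sum_{j\in H}\pm w_j$ with independent uniform signs. For every set $S$, including the full set, the matrix with entries $\ip{w_j}{P_Sw_k}$ has norm at most $b$. So over the signs, $\|P_Sh_0\|^2$ has mean $F(S)$ and variance at most $2b^2/n$. We can therefore fix signs with $\|h_0\|\to1$ and $\|P_Sh_0\|^2-F(S)\pto0$. Let $h=h_0/\|h_0\|$.

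The operator $P_S-P_{S\setminus i}$ projects onto a single unit variance index $f$. So
\[
0\le F(S)-F(S\setminus i)=n^{-1}\sum_{j\in H}\ip{w_j}{f}^2\le b/n .
\]
The coefficient vector of $P_Sw_j$ has squared norm at most $1/a$. By Lemma \ref{lem:basic}(e), the differences above therefore sum to at most $1/a$ over $i\in S$. Lemma \ref{lem:basic}(b) now gives $\var_SF\le2b/(an)\to0$.

Finally, $\|P_Sw_j\|^2=1$ for $j\in S$, and $\|P_Sw_j\|^2\ge b^{-1}\sum_{i\in S}\Sigma_{ij}^2$ for $j\in T$. Hence $m=\E F(S)\ge p+pq\eta^2/b-o(1)$.

\emph{Case (c).} Let $u$ be a unit eigenvector whose eigenvalue $\lambda$ has $|\lambda-1|=\|\Sigma-I\|$. Then $|\lambda-1||u_i|\le\rho_i$, so $u$ is diffuse. By \eqref{eq:weak}, $h=u'W/\sqrt\lambda$ has the required property with $m=\lambda/(\lambda+r)$.
\end{proof}

\section{Proofs for Section \ref{sec:imposs}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
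\emph{Necessity.} Rescale the covariates so that $I\preceq\Sigma\preceq(\kappa+o(1))I$. For any index $h=u'W$ we have $\sum_iu_i^2\|w_i\|^2\le(\kappa+o(1))\|h\|^2$. So Lemma \ref{lem:basic}(c) gives $\E\|h_S\|^2\le(p^2+pq\kappa+o(1))\|h\|^2$. By Cauchy--Schwarz,
\[
p_K\|h\|^2=\E\ip{P_Sh}{h_S}\le\big(\E\|P_Sh\|^2\big)^{1/2}\big(\E\|h_S\|^2\big)^{1/2}.
\]
This yields the first of the bounds
\begin{equation}\label{eq:two}
\frac{\E\|P_Sh\|^2}{\|h\|^2}\ge\frac{p}{p+q\kappa}-o(1),
\qquad
\frac{\E\|(I-P_S)h\|^2}{\|h\|^2}\ge\frac{q}{q+p\kappa}-o(1).
\end{equation}
For the second, let $w_i^*$ be the components of $\Omega W$. Their variance matrix $\Omega$ has the same condition number as $\Sigma$, and $\ip{w_i^*}{w_j}$ is 1 if $i=j$ and 0 otherwise. So on the span of $W$, $I-P_S$ is the projection onto the span of $\{w_i^*:i\in T\}$. Apply the first bound to these variables, with $T$ in place of $S$.

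For $c\in\R^2$, let $h$ be the projection of $c_1Y+c_2X$ on $W$. Then $\|P_Sh\|^2=c'(V_0-V_1(S))c$ and $\|(I-P_S)h\|^2=c'(V_1(S)-V_2)c$. Bounded convergence turns \eqref{eq:two} into \eqref{eq:sharp}.

\emph{Sufficiency.} By simultaneous diagonalization, there are an invertible matrix $G$ and $m_1,m_2\in(0,1)$ with
\[
V_0-V_2=GG',\qquad V_0-V_1=G\diag(m_1,m_2)G' .
\]
Condition \eqref{eq:sharp} says that $\lambda_j=rm_j/(1-m_j)$ lies in $[1/\kappa,\kappa]$ for $j=1,2$. Split the covariates into two mutually uncorrelated blocks, of sizes $n_1=\lfloor K/2\rfloor$ and $n_2=K-n_1$. Within block $j$, let all correlations be $(\lambda_j-1)/(n_j-1)$. That block has one eigenvalue $\lambda_j$, and its other eigenvalues tend to 1. Rescaling each block to have smallest eigenvalue 1 shows that $\limsup\kappa(\Sigma)\le\kappa$.

Let $h_j$ be the sum of block $j$, scaled to unit variance. Since $\max_i\rho_i\to0$, \eqref{eq:weak} gives $\|P_Sh_j\|^2\pto\lambda_j/(\lambda_j+r)=m_j$. Also $\ip{h_1}{P_Sh_2}=0$. Set $(Y,X)'=G(h_1,h_2)'+\varepsilon$, where $\varepsilon$ is uncorrelated with $W$ and has variance $V_2$. Then $\var(Y,X)=V_0$ and $V_1(S)\pto V_1$. Because $G$ is invertible, $x$ and $g$ are fixed nonzero combinations of $h_1$ and $h_2$. Their coefficients are diffuse, and they are regular by Lemma \ref{lem:reg}(i).
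\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:imposs}]
For any $r$, every $V\in\mathcal V$ satisfies \eqref{eq:sharp} once $\kappa$ is large. So if $\Theta$ is continuous at $V$, some regular dgp has $\theta(S)\pto\Theta(V)$. Taking $r=1$, consistency forces $|\Theta(V)|=1$. Monotonicity would require this, and would also require $|\Theta(V)|>1$ by taking $r=2$.

For part 2, apply \eqref{eq:two} to $h=x$, for which $\|P_Sx\|^2/\|x\|^2=1/(1+k_X)$. Bounded convergence places any limit of $k_X$ in $[r/\kappa,r\kappa]$. Each $k$ in this interval is attained by Theorem \ref{thm:sharp} with $V_1-V_2=k(V_0-V_1)$. For $\dr$, apply Theorem \ref{thm:any}(c) with all correlations equal to $(\kappa-1)/K$.
\end{proof}

\end{document}
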